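# Discretely self-similar solutions to coupled fluid systems with data beyond $L^2_{\rm loc}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct discretely self-similar (DSS) solutions of the MHD equations, the damped viscoelastic Navier–Stokes equations and the Oberbeck–Boussinesq system for data which, on one annulus, are the sum of an arbitrary $L^2$ function and a small $BMO^{-1}$ distribution. This covers DSS data of any size in $W^{-1+2/p,p}_{\rm loc}$, $2\le p<\infty$; the case $p=2$ is due to Lai and Tsai. The solutions obey an a priori bound up to the initial time and local energy inequalities at positive times. For the Oberbeck–Boussinesq system the inequality holds for the velocity alone, which answers a question of Lai and Tsai. Without the smallness condition the a priori bound is false, but every divergence-free DSS distribution is still the datum of an unforced DSS solution.

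## 1 Introduction

This paper asks how rough the datum of a forward discretely self-similar solution of a coupled fluid system may be. Fix $\lambda>1$. A function or distribution $u$ on $\mathbb Q=\mathbb R^3\times(0,\infty)$ is *$(\lambda,k)$-DSS* if $u(x,t)=\lambda^ku(\lambda x,\lambda^2t)$, and *DSS* if $k=1$. It is *self-similar* if this holds for every factor. The same terms apply to initial data.

For the Navier–Stokes equations, large self-similar solutions were first found by Jia and Šverák [JS]. DSS solutions are known for data in weak $L^3$ [BT1], in $\dot B^{-1+3/p}_{p,\infty}$ with $3<p<\infty$ [BT2, AB], and in $L^2_{\rm loc}$ [CW, BT3, FL], as well as for small data in $BMO^{-1}$ [KT]. For coupled systems, locally bounded and weak $L^3$ data were treated in [BK, La, Ts]. For MHD, critical Besov data with $p<6$ were treated in [ZZ] and $L^2_{\rm loc}$ data in [FJ]. Lai and Tsai [LT] reached $L^2_{\rm loc}$ for all three systems below.

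### 1.1 The three systems

Write $U=(v,b,\theta)$ with $b=(b_1,b_2,b_3)$, and consider
$$
\begin{aligned}
\partial_tv-\Delta v+v\cdot\nabla v-\textstyle\sum_n b_n\cdot\nabla b_n+\nabla\pi&=\theta\nabla G+f,\\
\partial_tb_n-\Delta b_n+v\cdot\nabla b_n-b_n\cdot\nabla v&=0,\\
\partial_t\theta-\Delta\theta+v\cdot\nabla\theta&=0,\qquad \operatorname{div}v=\operatorname{div}b_n=0,
\end{aligned}\tag{1.1}
$$
where $G=|x|^{-1}$. Throughout, (1.1) stands for one of three cases:

- MHD: $b_2=b_3=0$, $\theta=0$, $f=0$.
- The viscoelastic Navier–Stokes equations with damping (veNSD): $\theta=0$, $f=0$.
- The Oberbeck–Boussinesq system (OB): $b=0$.

The force is $f=\operatorname{div}\mathbb H+g$, where $\mathbb H$ is $(\lambda,2)$-DSS, $g$ is $(\lambda,3)$-DSS, and
$$
M_f=\|\mathbb H\|_{L^2(B_1\times(0,1))}+\|g\|_{L^1(0,1;L^2(B_1))}<\infty.\tag{1.2}
$$
Let $\omega=(1+|x|^2)^{-1}$. The Helmholtz projection $\mathbb P$ acts on each of $v,b_n$ and leaves $\theta$ unchanged. The pressure is always given by $\nabla\pi=\nabla p+(I-\mathbb P)(\theta\nabla G+f)$ and
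$$
p=-\tfrac13\operatorname{tr}\mathbb F+{\rm p.v.}\!\int\big[\mathsf K_{ij}(x-y)-1_{|y|>\sqrt t}\,\mathsf K_{ij}(y)\big]\mathbb F_{ij}(y,t)\,dy,\tag{1.3}
$$
where $\mathbb F=v\otimes v-\sum b_n\otimes b_n$ and $\mathsf K=\nabla^2(4\pi|x|)^{-1}$. The local energy relations are
$$
\begin{aligned}
2\iint(|\nabla v|^2+|\nabla b|^2)\phi\le{}&\iint(|v|^2+|b|^2)(\partial_t\phi+\Delta\phi+v\cdot\nabla\phi)\\
&+2\iint\Big(pv-\sum(v\cdot b_n)b_n\Big)\cdot\nabla\phi+2\int\langle\mathbb P(\theta\nabla G+f),v\phi\rangle,
\end{aligned}\tag{1.4}
$$
$$
2\iint|\nabla\theta|^2\phi=\iint\theta^2(\partial_t\phi+\Delta\phi+v\cdot\nabla\phi),\tag{1.5}
$$
for $0\le\phi\in C_c^\infty(\mathbb Q)$. Such a relation holds *with endpoints* if it holds on each interval $(0,t)$ for $0\le\phi\in C_c^\infty(\mathbb R^3\times[0,\infty))$, with the $\phi$-weighted energy at time $t$ added on the left and that of the datum on the right.

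**Definition 1.1.** Let $U$ be a DSS distributional solution of (1.1), (1.3).

- $U$ is *suitable* if, on compact subintervals of $(0,\infty)$, we have $U\in L^\infty L^2_{\rm loc}\cap L^2H^1_{\rm loc}$ and $\omega U\in L^2L^2$, and if (1.4) and (1.5) hold.
- $U$ is a *local energy solution* if $U\in L^\infty L^2_{\rm loc}\cap L^2H^1_{\rm loc}$ on every $(0,T)$, $U(t)\to U_0$ in $L^2_{\rm loc}$, and the sum of (1.4) and (1.5) holds as an inequality with endpoints.

**Theorem A** ([LT, Theorems 1.1–1.3]). *Let $U_0\in L^2_{\rm loc}$ be DSS and divergence free. For OB let $f=f_1+f_2$ with $(\lambda,3)$-DSS fields $f_1\in L^\infty(1,\lambda^2;L^{6/5,2})$ and $f_2\in L^\infty(1,\lambda^2;L^2)$, $\operatorname{div}f_2=0$. Then a local energy solution exists. It can be chosen self-similar if $U_0,f_1,f_2$ are.*

The pressure in [LT] differs from (1.3) by a function of time, which plays no role.

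### 1.2 Data in $L^2_{\rm loc}+BMO^{-1}$

**Theorem 1.2.** *There is an absolute constant $\nu_0>0$ with the following property. Let $f$ satisfy (1.2). Let $U_0$ be a divergence-free DSS distribution such that, on $\Omega=\{1/4<|x|<4\lambda\}$,*
$$
U_0=W_0+a_0,\qquad\|W_0\|_{L^2(\Omega)}\le M_0,\qquad\|a_0\|_{BMO^{-1}}\le\nu,\qquad 0<\nu\le\nu_0.\tag{1.6}
$$
*Then (1.1) has a suitable solution with $U(t)\to U_0$ in $\mathcal S'$ as $t\to0$. On every $(0,T)$ it splits as $U=Z+a$, where*
$$
\sqrt t\,\|a(t)\|_\infty+\|a(t)\|_{BMO^{-1}}\le C\nu,\tag{1.7}
$$
$$
\operatorname*{ess\,sup}_{t<T}\int\omega|Z|^2+\int_0^T\!\!\int\big(\omega|\nabla Z|^2+\omega^2|a|^2+t\omega^2|\nabla a|^2\big)\le C(T,\lambda,M_0,M_f).\tag{1.8}
$$
*Every local energy solution whose datum satisfies (1.6) obeys the same bounds. If $U_0,\mathbb H,g$ are self-similar, then $U$ can be chosen self-similar.*

**Corollary 1.3.** *Let $2<p<\infty$. Every distribution in $F^{-1+2/p}_{p,\infty,\rm loc}(\mathbb R^3\setminus\{0\})$ satisfies (1.6) for each $\nu>0$, with some $M_0$. In particular, Theorem 1.2 applies to divergence-free DSS data of any size in $W^{-1+2/p,p}_{\rm loc}$ or $H^{-1+2/p,p}_{\rm loc}$, $2\le p<\infty$.*

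*Comments on Theorem 1.2:*

1. Condition (1.6) contains every class of data listed above. The result appears to be new even for the Navier–Stokes equations.
2. Without self-similarity, Calderón's splitting [Ca2] gives Navier–Stokes solutions for Besov data of regularity $s>-1+2/p$ [Po]. At $s=-1+2/p$ the usual energy estimate diverges logarithmically.
3. Condition (1.2) contains the forces of Theorem A and the self-similar $H^{-1}$ forces of [BK].

### 1.3 The Oberbeck–Boussinesq system

Lai and Tsai leave open whether their solutions satisfy the local energy inequality for $v$ alone [LT, Comment 4 on Theorem 1.3]. They do.

**Theorem 1.4.** *Every local energy solution of OB satisfies (1.4) with endpoints. It satisfies the equality (1.5) with endpoints for almost every $t$.*

### 1.4 Arbitrary data

**Theorem 1.5.** *Let $f=0$ and $\lambda>1$.*

(i) *For every divergence-free DSS distribution $U_0$, (1.1) has a suitable solution with $U(t)\to U_0$ in $\mathcal S'$.*

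(ii) *There is an absolute constant $C_*$ such that there are local energy solutions with $b=0$, $\theta=0$, $\|v_0\|_{BMO^{-1}}\le C_*$, and $\|v\|_{L^2(B_1\times(0,1))}$ arbitrarily large.*

*Comments on Theorem 1.5:*

1. By (ii), the a priori bound in Theorem 1.2 fails for $\nu=C_*$ in all three systems, even with $M_0=0$. We do not determine the best $\nu_0$.
2. Part (i) gives no bound near $t=0$, so it does not replace Theorem 1.2.
3. The proof uses the inverse cascade of Coiculescu–Palasek [CP] and Palasek [Pa]. Part (ii) is a DSS version of the periodic result in [Pa]. Part (i) is in the spirit of Cheskidov–Hou [CH], who solve the periodic Navier–Stokes equations for large rough data.

### 1.5 Strategy of the proof

**Approximation.** Averaging $U_0$ over dilations and rotations gives DSS data to which Theorem A applies. The main task is to prove (1.7)–(1.8) for the resulting solutions.

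**Splitting by minimization.** The small part $a$ does not solve an evolution equation. At each time we split $U(t)$ by solving a convex problem whose value is, roughly, the squared distance from $U(t)$ to a small ball of $BMO^{-1}$. In its time derivative the transport term reduces to a commutator. The term quadratic in $a$ is absorbed by means of a refined Kato inequality for the area function. The coupling through $b$ is not a transport term, and we handle it by building $|b|^2$ into the functional.

**Comparison of methods.** Splitting by minimization is familiar from image processing [Me]. The cancellation in the transport term is a dual form of Constantin's $L^1$ vorticity estimate [Co]. The commutator estimate is a weighted variant of Calderón's [Ca1], and the weighted energy framework comes from [FL].

### 1.6 Organization and notation

Section 2 concerns the data and Section 3 contains the harmonic analysis. Section 4 proves Theorem 1.4 and the a priori bound. Theorems 1.2 and 1.5 are proved in Sections 5 and 6.

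- $L^q_\rho=L^q(\rho\,dx)$. The norms of $L^2_\rho$ and $H^1_\rho$ are $\|\cdot\|_\rho$ and $\|\cdot\|_{1,\rho}$. The dual of $H^1_{1/\omega}$ is $H^{-1}_\omega$. Note that $|\nabla\omega|\le2\omega^{3/2}$, $\omega\in A_1$, and $1/\omega\in A_2$.
- $\|a\|_{BMO^{-1}}=\inf\{\|\Psi\|_{BMO}:a=\operatorname{div}\Psi\}$, and $\mathcal H^1$ is the Hardy space.
- A Fourier multiplier $m$ between Hilbert-valued functions has *order $k$* if $\|\partial^\alpha m(\xi)\|\le C_m|\xi|^{k-|\alpha|}$ for $|\alpha|\le20$. Multipliers of order $0$ map $L^\infty$ to $BMO$ and are bounded on $L^q_\rho$ for $\rho\in A_q$, $1<q<\infty$ [GR].

## 2 Discretely self-similar distributions

A DSS distribution is tempered, by scaling. If it is supported at the origin it vanishes, because derivatives of the Dirac mass are homogeneous of degree at most $-3$.

**Lemma 2.1.** *If $U_0$ is DSS and satisfies (1.6), then $U_0=W_*+\operatorname{div}\Psi$ on $\mathbb R^3$, with $\|W_*\|_\omega\le C(\lambda)(M_0+\nu)$ and $\|\Psi\|_{BMO}\le C\nu$ for an absolute $C$.*

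*Proof.* Let $\Lambda\in[4,4\lambda)$ be a power of $\lambda$. Let $\chi=\chi_0(\cdot/\Lambda)-\chi_0$, where $\chi_0\in C_c^\infty(B_1)$ is a fixed cutoff equal to $1$ on $B_{1/2}$. Then $\sum_k\chi(\Lambda^kx)=1$ for $x\ne0$.

Write $a_0=\operatorname{div}\Psi_0$, and subtract from $\Psi_0$ its mollification at unit scale, whose gradient is $O(\nu)$. Multiplying by $\chi$ gives $\chi U_0=W_1+\operatorname{div}\Psi_1$, with both terms supported in $\operatorname{supp}\chi$. Here $\|W_1\|_2\le M_0+C(\lambda)\nu$ and $\|\Psi_1\|_{BMO}\le C\nu$. Moreover $|\Psi_1|$ has mean at most $C\nu$ on balls of radius at least $1/10$.

Put $W_*=\sum\Lambda^kW_1(\Lambda^k\cdot)$ and $\Psi=\sum\Psi_1(\Lambda^k\cdot)$. The bound on $W_*$ follows by scaling. Let $B$ be a ball of radius $r$. At most three terms of $\Psi$ with $\Lambda^kr\le1/10$ meet $B$. Each remaining term has $L^1(B)$ norm at most $C\nu\min(r^3,\Lambda^{3-3k})$, and these bounds sum to $C\nu r^3$. This bounds $\|\Psi\|_{BMO}$. Finally, $U_0-W_*-\operatorname{div}\Psi$ is $\Lambda$-DSS and supported at $0$, so it vanishes. ∎

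For $r>0$ and $O\in SO(3)$ consider $rO^\top U_0(rOx)$, where $O^\top$ acts on each vector component. Let $U_0^k$ be its average against smooth probability densities on this group that are supported in $1/2<r<2$ and concentrate at the identity.

**Lemma 2.2.** *If $U_0$ is a divergence-free DSS or self-similar distribution, so is $U_0^k$. Moreover $U_0^k\to U_0$ in $\mathcal S'$, $U_0^k$ is smooth off the origin, and $|U_0^k|\le C_k/|x|$.*

*Proof.* The group action is continuous, commutes with dilations and preserves the constraint. Its generators span the tangent space at each $x\neq0$, and any number of them can be moved onto the density. This gives smoothness. Scaling gives the bound and excludes a part supported at $0$. ∎

*Proof of Corollary 1.3.* After a cutoff, let $u\in F^{-1+2/p}_{p,\infty}$ have Littlewood–Paley pieces $u_j=\tilde\Delta_ju_j$, $j\ge1$. Its low-frequency part is smooth. By definition $h=\sup_j2^{j(2/p-1)}|u_j|\in L^p$. For $E_j=\{h\le\sigma2^{2j/p}\}$, summing geometric series gives
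$$
\sum4^{-j}|u_j|^21_{E_j}\le C_p\sigma^2,\qquad\sum|u_j|^21_{E_j^c}\le C_p\sigma^{2-p}h^p.
$$
The second bound shows that $\sum\tilde\Delta_j(u_j1_{E_j^c})\in L^2$. By the first, the pairing of $\sum\tilde\Delta_j(u_j1_{E_j})$ with $\varphi$ is at most
$$
C_p\sigma\big\|(\textstyle\sum4^j|\tilde\Delta_j\varphi|^2)^{1/2}\big\|_1\le C_p\sigma\|\nabla\varphi\|_{\mathcal H^1}.
$$
So its $BMO^{-1}$ norm is at most $C_p\sigma$, and $\sigma>0$ is arbitrary. ∎

## 3 A refined Kato inequality for the area function

**Lemma 3.1.** *Let $m$ have order $1$ with constant $C_m$, and let $\rho\in\{1,\omega\}$. For Schwartz $h,g$ with $h$ scalar,*
$$
\|m(hg)-h\,mg\|_{L^1}\le CC_m\|\nabla h\|_{L^2_\rho}\|g\|_{L^2_{1/\rho}}.\tag{3.1}
$$
*If $m$ has an integrable kernel, this extends to $h\in H^1_\rho$, $g\in L^2_{1/\rho}$. If $m$ also has order $0$, then for $A\in L^\infty\cap L^2_\omega$ and $h\in L^6$ with $\nabla h\in L^2$, $hA\in H^1$,*
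$$
\|h\,mA\|_2\le CC_m\big(\|\nabla(hA)\|_2+\|A\|_\infty\|\nabla h\|_2\big).\tag{3.2}
$$

*Proof.* Let $C_m=1$. Denote the dyadic pieces by $h_j,g_j$, $j\in\mathbb Z$, and put $h_{<j}=\sum_{l\le j-4}h_l$. Then
$$
[m,h]g=\sum_jF_j+\sum_{|j-l|\le3}m(h_lg_j)-\sum_{l\ge j-3}h_l\,mg_j,\qquad F_j=[m,h_{<j}]g_j+m(h_jg_{<j}).
$$
Cut off to $|\xi|\lesssim2^j$, the multiplier $m$ has a kernel of $L^1$ norm $O(2^j)$. So the last two sums are bounded in $L^1$ by
$$
C\sum_{l\ge j-3}2^{j-l}\|2^lh_l\|_{L^2_\rho}\|g_j\|_{L^2_{1/\rho}}.
$$
Schur's test and the weighted Littlewood–Paley inequality bound this as required.

In $F_j$ we may cut $m$ off to $|\xi|\sim2^j$. Its kernel is then $O(2^{4j}(1+2^j|y|)^{-20})$. Let $\mathcal M$ be the maximal operator. If $w$ is the convolution of $u$ with a Schwartz kernel at scale $2^{-j}$, then $|w(x-y)|\le C(1+2^j|y|)^3\mathcal Mu(x)$. Hence
$$
|F_j|\le C\,\mathcal M(\nabla h)\,\mathcal Mg_j+C\,2^j\mathcal Mh_j\,\mathcal Mg.
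$$
The $F_j$ have spectra in dyadic annuli, so $\|\sum F_j\|_1\le C\|(\sum|F_j|^2)^{1/2}\|_1$ by $\mathcal H^1=\dot F^0_{1,2}$ [Tr]. The Hilbert-valued case follows by pairing with a Gaussian vector and averaging. Cauchy–Schwarz and the weighted maximal inequality now give (3.1). The extension follows by density.

For (3.2), take $g\in C_c^\infty$ and write
$$
\int h\,mA\cdot g=\int m(hA)\cdot g+\int A\cdot[m^*,h]g.
$$
Use Plancherel's theorem on the first term. On the second use (3.1), approximating $h$ in $\dot H^1\subset L^6$. ∎

Fix a real radial $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and $\int_0^\infty\hat\phi(r\xi)\frac{dr}r=1$. Let $u_r=r^{-3}\phi(\cdot/r)*u$. For $L\ge1$ and $\eta>0$ put $\mu(y)=(1+|y/L|^2)^{-30}$ and
$$
\mathsf Su(x)=\big(u_r(x+ry)\big)_{r,y}\in L^2\big(\mu\,dy\tfrac{dr}r\big),\qquad\mathsf Tu=(\eta u,\mathsf Su).
$$
Both multipliers have order $0$. Since $|\mathsf Su|$ dominates the Lusin area function, $\|u\|_{\mathcal H^1}\le C\|\mathsf Su\|_1$ [FS].

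**Lemma 3.2.** *There are absolute $L,\eta$ with the following property. Let $u\in H^1_{1/\omega}$, and let $\delta\ge\delta_0\omega$ with $\delta_0>0$ and $\nabla\sqrt\delta\in L^2$. Put*
$$
\Gamma=\mathsf Tu,\quad S=\sqrt{\delta^2+|\Gamma|^2},\quad D=\int\frac{|\nabla\Gamma|^2}S,\quad I=\int\frac{|\nabla\delta|^2}\delta.
$$
*Then $X:=(\int|\nabla S|^2/S)^{1/2}\le\frac13D^{1/2}+2I^{1/2}$.*

The point is that the coefficient of $D^{1/2}$ is less than $1$.

*Proof.* All three integrals are finite. Let $p_r(x)$ and $q_r(x)$ be the $L^2(\mu\,dy)$ norms of $u_r(x+ry)$ and $(\nabla u_r)(x+ry)$.

We have $u_r=r\int k(z)\cdot\nabla u_r(\cdot-rz)\,dz$ with $k$ Schwartz, and $\mu(y)\le C(1+|z|)^{60}\mu(y-z)$. So $p_r\le C_0rq_r$ with $C_0$ independent of $L$. Moving the derivative onto $\mu$ and using $|\nabla\mu|\le30\mu/L$ gives
$$
|\nabla p_r^2|\le\frac{30}{Lr}p_r^2\le\frac{30C_0}Lp_rq_r.
$$
Fix $L$ so large that this implies
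$$
|\nabla S|\le|\nabla\delta|+\eta|\nabla u|+\tfrac18|\nabla\Gamma|.\tag{3.3}
$$

Reproducing formulas of the same kind give $|u_r|\le Crq_r$, $s|\nabla u_s|\le Cp_s$ and $s|\Delta u_s|\le Cq_s$. Insert $u=\int u_r\frac{dr}r$ and integrate by parts on the factor of higher frequency:
$$
\begin{aligned}
\int\frac{|\nabla u|^2}S&=2\iint_{r<s}\int\Big(-\frac{u_r\cdot\Delta u_s}S+\frac{u_r\cdot(\nabla S\cdot\nabla)u_s}{S^2}\Big)dx\,\frac{dr}r\frac{ds}s\\
&\le C\int\iint_{r<s}\frac rs\Big(\frac{q_rq_s}S+\frac{q_rp_s|\nabla S|}{S^2}\Big)\frac{dr}r\frac{ds}s\,dx\le C(D+D^{1/2}X).
\end{aligned}
$$
The last step uses Schur's test and $|\mathsf Su|\le S$. To justify the computation, restrict $r,s$ to $(1/n,n)$ and use Fatou's lemma.

Now (3.3) gives $X\le I^{1/2}+C\eta(D^{1/2}+X)+\frac18D^{1/2}$. Take $C\eta\le1/8$. ∎

Fix these $L,\eta$, and let $\mathbf m=\mathsf T\nabla\mathbb P$. The data will enter only through the condition
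$$
\langle U_0,\varphi\rangle\le M\|\varphi\|_{1/\omega}+\epsilon\int\beta\,|\mathbf m\varphi|\quad\text{for all }\varphi\in\mathcal S,\qquad0\le\beta(x)\le1.\tag{3.4}
$$

**Lemma 3.3.** (i) *Let $U_0$ be divergence free and as in Lemma 2.1, and let $\epsilon=C\nu$ for a large absolute $C$. Then $U_0$ and all $U_0^k$ satisfy (3.4) with $\beta=1$ and $M=C\|W_*\|_\omega$. For each $\sigma>0$ they also satisfy it with $\int\omega^2\beta^2\le\sigma$ and some $M=M_\sigma$ independent of $k$.*

(ii) *If $U_0\in L^2_\omega$ satisfies (3.4), then it does so with $M+1$ and a smaller, compactly supported $\beta$.*

*Proof.* (i) Write $\varphi-\mathbb P\varphi=\nabla q$ in each vector component, with $\nabla^jq=O(|x|^{-2-j})$. Testing $\operatorname{div}U_0=0$ with cutoffs of $q$ gives
$$
\langle U_0,\varphi\rangle=\int W_*\cdot\mathbb P\varphi-\int\Psi:\nabla\mathbb P\varphi.
$$
By $\mathcal H^1$–$BMO$ duality and the Hahn–Banach theorem, the last term equals $\epsilon\int A_0\cdot\mathsf S\nabla\mathbb P\varphi$ with $|A_0|\le1$. This gives the case $\beta=1$.

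The part of $A_0$ with $|x|<n$ and $r>1/n$ contributes at most $C_n\|\varphi\|_2$. Let $\beta$ be the norm of the rest. It tends to $0$ pointwise as $n\to\infty$, so $\int\omega^2\beta^2\to0$.

Finally, $|\mathbf m\varphi|$ is covariant under dilations and rotations. So $U_0^k$ satisfies (3.4) with $CM$ and with the average of $\beta(rO\,\cdot)$.

(ii) Let $\chi_R$ be a standard cutoff, and apply (3.4) to $\chi_R\varphi$. By (3.1),
$$
\|[\mathbf m,\chi_R]\varphi\|_1\le C\|\nabla\chi_R\|_\omega\|\varphi\|_{1/\omega}\le CR^{-1/2}\|\varphi\|_{1/\omega}.
$$
Also $\|(1-\chi_R)U_0\|_\omega\to0$. So $\beta\chi_R$ works for large $R$. ∎

## 4 Properties of DSS solutions with data in $L^2_{\rm loc}$

### 4.1 The temperature

The following is the standard renormalization argument for advection–diffusion equations; compare [BCC].

**Lemma 4.1.** *If $v,\theta$ lie locally in $L^\infty L^2\cap L^2H^1$, $\operatorname{div}v=0$, and $\theta$ solves its equation, then (1.5) holds.*

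*Proof.* Since $v\cdot\nabla\theta\in L^1_{\rm loc}$, mollification gives
$$
(\partial_t-\Delta)\Phi(\theta)+\operatorname{div}(v\Phi(\theta))=-\Phi''(\theta)|\nabla\theta|^2
$$
for $\Phi\in C^2$ with $\Phi',\Phi''$ bounded. Take $\Phi(s)=2n^2(\sqrt{1+s^2/n^2}-1)$, so that $0\le\Phi\le s^2$ and $0\le\Phi''\le2$. As $\theta^2v\in L^1_{\rm loc}$, dominated convergence applies when $n\to\infty$. ∎

*Proof of Theorem 1.4.* By Lemma 4.1 and the strong convergence $\theta(t)\to\theta_0$, (1.5) holds with endpoints for almost every $t$. Subtracting it from the combined inequality gives (1.4) with endpoints for those $t$. Weak continuity of $v$ and lower semicontinuity extend this to every $t$. ∎

### 4.2 The weighted formulation

Until the end of Section 5 we divide $\theta$ by a small absolute constant $\gamma$, fixed below. The buoyancy becomes $\gamma\theta\nabla G$, and $M_0,\nu$ change by an absolute factor. By Theorem 1.4, the combined energy inequality still holds.

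Let $E_n$ be the symmetric matrix that exchanges the components $v$ and $b_n$ and annihilates the others. It commutes with $\mathbb P$. Put
$$
B_k(Y)=Y^v_k\,{\rm Id}-\sum_nY^{b_n}_kE_n,\qquad\mathsf b(Y,Y',\psi)=\int Y'\cdot B_k(Y)\partial_k\psi.
$$
The nonlinearity in (1.1) is $\partial_k(B_k(U)U)$.

Let $Y\in H^1_\omega\cap L^4_\omega$ be divergence free, and let $p_Y\in L^2_\omega$ be its quadratic pressure, given by Riesz transforms. Integration by parts gives
$$
\mathsf b(Y,Y,\mathbb P(\omega Y))=\int\big(\tfrac12Y\cdot B_k(Y)Y+p_YY^v_k\big)\partial_k\omega .
$$
Since $\omega^{6/5}\in A_{6/5}$, we have $\|\omega p_Y\|_{6/5}\le C\|\sqrt\omega\,Y\|_{12/5}^2$. As in [FL], Sobolev's inequality then yields
$$
|\mathsf b(Y,Y,\mathbb P(\omega Y))|\le C\int\omega^{3/2}(|Y|^3+|p_Y||Y|)\le C\|Y\|_\omega^{3/2}\|Y\|_{1,\omega}^{3/2}.\tag{4.1}
$$
Hardy's inequality gives
$$
\|\theta\nabla G\|_{H^{-1}_\omega}\le C\big\|\theta/|x|\big\|_\omega\le C(\|\theta\|_{H^1(B_1)}+\|\omega\theta\|_2).\tag{4.2}
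$$
By scaling, $\mathbb H\in L^2(0,1;L^2_\omega)$ and $g\in L^1(0,1;L^2_\omega)$, with norms at most $C(\lambda)M_f$.

**Lemma 4.2.** *A local energy solution lies in $L^\infty L^2_\omega\cap L^2H^1_\omega$ on $(0,1)$, and in $L^{8/3}L^4_\omega$ on $(s,1)$ for $s>0$. Also $U(t)\to U_0$ in $L^2_\omega$. For $\varphi\in H^1_{1/\omega}$ and almost every $t$,*
$$
\langle\partial_tU,\varphi\rangle=-\int\nabla U:\nabla\varphi+\mathsf b(U,U,\mathbb P\varphi)+\langle\gamma\theta\nabla G+f,(\mathbb P\varphi)^v\rangle,\tag{4.3}
$$
$$
\tfrac12\|U(t)\|_\omega^2\le\tfrac12\|U_0\|_\omega^2+\int_0^t\langle\partial_tU,\omega U\rangle,\tag{4.4}
$$
*and the last integrand is integrable.*

*Proof.* By scaling, the energy and dissipation on $B_R\times(0,1)$ are $O(R)$. This gives the $L^2$ statements.

For $R=\lambda^k$ and $\mathcal A=B_\lambda\setminus B_1$, scaling also gives
$$
\int_s^1\|\omega^{1/4}U\|_{L^4(R\mathcal A)}^{8/3}\le C\int_{s/R^2}^{1/R^2}\|U\|_{L^4(\mathcal A)}^{8/3},
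$$
which is summable over $k\ge0$.

Now (4.3) follows from (1.3) and density. For (4.4), use $\omega\chi_R$ in the energy inequality and let $R\to\infty$, using (4.1) and (4.2). ∎

### 4.3 The a priori bound

**Proposition 4.3.** *There is an absolute $\epsilon_*>0$ with the following property. Let $U$ be a local energy solution whose datum satisfies (3.4) with $0<\epsilon\le\epsilon_*$. For $K\ge1$ put*
$$
\alpha=1+M^2+K\!\int\!\omega^2\beta^2+\|\mathbb H\|^2_{L^2(0,1;L^2_\omega)}+\|g\|^2_{L^1(0,1;L^2_\omega)},\qquad T=(CK\alpha)^{-6}.
$$
*Then $U=Z+a$ on $(0,T)$, with $\sqrt t\|a\|_\infty+\|a\|_{BMO^{-1}}\le C\epsilon$ and*
$$
\operatorname*{ess\,sup}_{t<T}\|Z\|_\omega^2+\int_0^T\|\nabla Z\|_\omega^2+K\int_0^T\!\!\int\omega^2(|a|^2+t|\nabla a|^2)\le C\alpha.\tag{4.5}
$$
*All constants are absolute.*

*Proof.* By Lemma 3.3(ii), assume that $\beta$ has compact support. Choose $\delta_0\in(0,1]$ with $\delta_0\int\omega\beta^2\le1$.

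For a small absolute $\kappa$, let $R_t=(1-\kappa t\Delta)^{-1}$ and $\mathbf m_t=\mathbf mR_t$. The multipliers $\mathbf m_t$, $\sqrt{\kappa t}\,\nabla\mathbf m_t$ and $\nabla R_t$ have order $1$, uniformly in $\kappa t$. For fixed $t$ they also have order $0$. Summing over dyadic pieces, the kernel of $\mathbf m_t$ has $L^1$ norm at most $C(\kappa t)^{-1/2}$.

**Step 1. The splitting.** For $W\in L^2_\omega$ define
$$
\varphi=\omega W,\quad\Gamma=\mathbf m_t\varphi,\quad\delta=\omega|W^b|^2+\delta_0\omega+K\omega^2,\quad S=\sqrt{\delta^2+|\Gamma|^2},
$$
and put $A=\Gamma/S$ and $\ell=1-\delta/S$. Note that
$$
|A|\le1,\qquad0\le\ell\le1,\qquad\ell\delta\le S-\delta\le|\Gamma|^2/S\le|\Gamma|.\tag{4.6}
$$
Let $\mathcal N(t,W)=\int(S-\delta)$. For $U\in L^2_\omega$ let
$$
\mathcal F(t,U)=\min_W\Big\{\tfrac12\|U-W\|_\omega^2+\epsilon\mathcal N(t,W)\Big\},\qquad\mathcal E=\tfrac12\|U\|_\omega^2-\mathcal F.
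$$
Since $S$ is convex in $W$, so is $\mathcal N+\|W^b\|_\omega^2$. The problem is therefore uniformly convex for small $\epsilon$.

We have $S-\delta=\omega\,\Theta(W^b,\Gamma/\omega,\delta_0+K\omega)$, where
$$
\Theta(y,w,d)=\sqrt{(|y|^2+d)^2+|w|^2}-|y|^2-d.
$$
The gradients $\nabla_y\Theta=-2\ell y$ and $\nabla_w\Theta=A$ are globally Lipschitz on $\{d\ge\delta_0\}$. The first has Lipschitz constant at most $6$ in $y$. Hence the minimizer $W$ depends continuously on $(t,U)$, and $\mathcal F$ is $C^1$ with
$$
\nabla_U\mathcal F=U-W,\qquad\partial_t\mathcal F=\epsilon\,\partial_t\mathcal N.
$$
From now on $W$ is the minimizer. Its Euler–Lagrange equation is
$$
U=W+c+a,\qquad a=\epsilon\,\mathbf m_t^*A,\qquad c=-2\epsilon\ell\,(0,W^b,0).\tag{4.7}
$$
Put $Z=W+c$, so that $|Z|\le|W|$ and $|Z^b|\le|W^b|$. The field $a$ is divergence free. Since $|A|\le1$,
$$
\sqrt{\kappa t}\,\|a\|_\infty+\|a\|_{BMO^{-1}}\le C\epsilon.\tag{4.8}
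$$
By (4.6), $\int a\cdot\varphi=\epsilon\int|\Gamma|^2/S\ge\epsilon\mathcal N$. Hence
$$
\tfrac14\|W\|_\omega^2\le\tfrac12\|W\|_\omega^2+\int(a+c)\cdot\varphi-\epsilon\mathcal N=\mathcal E\le\tfrac12\|U\|_\omega^2.\tag{4.9}
$$

**Step 2. The chain rule.** In this step only, bounds may depend on $\delta_0$, $K$ and a positive lower bound for $t$.

The $H^1_\omega$ norms of $\Gamma/\omega$ and $a$ are $O(\|U\|_\omega)$. By (4.7), $W$ is a Lipschitz function of $U-a$, $\Gamma/\omega$ and $\omega$. So $\|W\|_{1,\omega}=O(1+\|U\|_{1,\omega})$. Also $a\in L^\infty$, and $\omega|c|^2\le|\Gamma|$ by (4.6). So the $L^4_\omega$ norm of $U-W=a+c$ is bounded in terms of $\|U\|_\omega$.

Now let $U$ be the solution. Away from $t=0$, Lemma 4.2 gives
$$
\partial_tU\in L^2H^{-1}_\omega+L^1L^{4/3}_\omega+L^1L^2_\omega .
$$
Mollify $U$ in time and differentiate $\mathcal F$. The mollified time derivatives converge strongly in this sum space. The gradients $\nabla_U\mathcal F$ stay bounded in $L^2H^1_\omega\cap L^\infty(L^4_\omega\cap L^2_\omega)$ and converge in $L^2_\omega$ for almost every $t$. So the chain rule holds for $\mathcal F(t,U(t))$.

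Subtracting it from (4.4), we get for almost all $s<t$
$$
\mathcal E(t,U(t))\le\mathcal E(s,U(s))+\int_s^t\mathcal R+o(1)\quad(s\to0),\qquad\mathcal R=\langle\partial_tU,\varphi\rangle-\epsilon\,\partial_t\mathcal N.\tag{4.10}
$$

**Step 3. The linear terms.** Fix $t\le1$ with $U(t)\in H^1_\omega\cap L^4_\omega$. Then $W,c,a$ lie in the same space. Put $\psi=\mathbb P\varphi$ and $u=R_t\nabla\psi$, so that $\Gamma=\mathsf Tu$. With $D,I$ as in Lemma 3.2, let
$$
Q=D+I,\qquad J=\|W\|_{1,\omega},\qquad h=\sqrt S.
$$
Since $\omega^2$ is integrable, $I\le C(J^2+K)$. Also $\|\psi\|_{1,1/\omega}+\|\Gamma\|_{1/\omega}\le CJ$.

We have $h\in L^6$ and $hA\in L^2$. The $L^2$ norms of $\nabla h$, $\nabla(hA)$ and $h\nabla\ell$ are at most $CQ^{1/2}$. So (3.2) gives
$$
\|ha\|_2+\sqrt{\kappa t}\,\|h\nabla a\|_2+\epsilon\|h\nabla R_tA\|_2\le C\epsilon Q^{1/2}.\tag{4.11}
$$
Since $\sqrt\omega|W^b|\le h$, we also have
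$$
\|c\|_{1,\omega}\le C\epsilon(J+Q^{1/2}),\qquad\|Z\|_{1,\omega}\le C(J+\epsilon Q^{1/2}).\tag{4.12}
$$
Write $\mathrm{Err}=\epsilon J(J+Q^{1/2})$.

By Lemma 3.2,
$$
\int\nabla a:\nabla\varphi=\epsilon\int\nabla A:\nabla\Gamma\ge\epsilon(D-D^{1/2}X)\ge\tfrac\epsilon2D-6\epsilon I.
$$
Together with (4.12), this gives
$$
-\int\nabla U:\nabla\varphi\le-\tfrac34J^2-\tfrac\epsilon2D+6\epsilon I+C\,\mathrm{Err}+C\|W\|_\omega^2.\tag{4.13}
$$
At fixed $W$ we have $\partial_t\Gamma=\kappa\Delta R_t\Gamma$. So by (4.11),
$$
-\epsilon\,\partial_t\mathcal N=\epsilon\kappa\int\nabla R_tA:\nabla\Gamma\le C\epsilon\kappa Q.\tag{4.14}
$$
For the forces, write $\theta=W^\theta+a^\theta$. Use (4.2), (4.8) and $\int|\psi||x|^{-2}\le C\|\psi\|_2^{1/2}\|\nabla\psi\|_2^{1/2}$ to get
$$
\langle\gamma\theta\nabla G+f,\psi^v\rangle\le C\gamma J^2+C(\kappa t)^{-1/2}\|W\|_\omega^{1/2}J^{1/2}+C\|\mathbb H\|_\omega J+C\|g\|_\omega\|W\|_\omega.\tag{4.15}
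$$

**Step 4. The nonlinear terms.** Expand $\mathsf b(U,U,\psi)$ with $U=Z+a$.

*The term $\mathsf b(a,a,\psi)$.* Use $\nabla\psi=u-\kappa t\Delta u$, $\eta|u|\le S$ and $\eta|\nabla u|\le|\nabla\Gamma|$. By (4.8) and (4.11),
$$
|\mathsf b(a,a,\psi)|\le C\|ha\|_2^2+C\kappa t\|a\|_\infty\|h\nabla a\|_2D^{1/2}\le C\epsilon^2Q.
$$

*The term $\mathsf b(a,Z,\psi)$.* This is a sum of terms $\epsilon\int A\cdot\mathbf m_t(Z_iw)$, where $w$ has a gradient $\nabla\psi_j$ as one vector component and vanishes otherwise. Since $\mathbb Pw=0$, we have $\mathbf m_t(Z_iw)=[\mathbf m_t,Z_i]w$. By (3.1), the term is $O(\mathrm{Err})$.

*The term $\mathsf b(Z,a,\psi)$.* By (3.1), it equals $\epsilon\int A\cdot B_k(Z)\partial_k\Gamma+O(\mathrm{Err})$. Since $\sqrt\omega|Z^b|\le h$, the part containing $Z^b$ is at most
$$
C\epsilon\int\frac{|\Gamma|}S|Z^b||\nabla\Gamma|\le C\epsilon\|\Gamma\|_{1/\omega}D^{1/2}\le C\,\mathrm{Err}.
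$$
For the transport part, use $A\cdot\partial_k\Gamma=\partial_k(S-\delta)+\ell\,\partial_k\delta$. The field $Z^v(S-\delta)$ and its divergence are integrable, and $\operatorname{div}Z^v=0$. So the first summand contributes nothing. The second gives
$$
\epsilon\int\ell\,Z^v\cdot\nabla\delta=-\int\omega c\cdot(Z^v\cdot\nabla W)+O\Big(\int\omega^{3/2}(|W|^3+K|W|)\Big).\tag{4.16}
$$

*The term $\mathsf b(Z,Z,\psi)$.* Write $\psi=\mathbb P(\omega Z)-\mathbb P(\omega c)$. The first part is bounded by (4.1). In the second, $\mathbb P$ may be dropped, because $c$ has only $b$-components and $Z^v\otimes Z^{b_n}-Z^{b_n}\otimes Z^v$ is orthogonal to Hessians. After an integration by parts it contributes
$$
\int\omega c\cdot(Z^v\cdot\nabla W)-\tfrac12\int|c|^2Z^v\cdot\nabla\omega-\sum_n\int\omega c^{b_n}\cdot(Z^{b_n}\cdot\nabla W^v).
$$
The first integral cancels the one in (4.16). The second is bounded by the error term there. The third is $O(\epsilon J^2)$, since $\omega|c||Z^b|\le2\epsilon\ell\delta\le2\epsilon|\Gamma|$.

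Altogether,
$$
\mathsf b(U,U,\psi)\le C\epsilon^2Q+C\,\mathrm{Err}+C\|W\|_\omega^{3/2}(J+\epsilon Q^{1/2})^{3/2}+CK\|W\|_\omega.\tag{4.17}
$$

**Step 5. Conclusion.** The constants in (4.13)–(4.17) do not depend on $\gamma,\kappa,\epsilon$. Fix $\gamma$ and $\kappa$ small, and then $\epsilon_*$. Young's inequality gives
$$
\mathcal R+\tfrac14J^2+\tfrac\epsilon4D\le C(K^2+t^{-2/3})(1+\|W\|_\omega^6)+C\|\mathbb H\|_\omega^2+C\|g\|_\omega\|W\|_\omega.\tag{4.18}
$$

To bound $\mathcal E$ at a small time $s$, apply (3.4) to $R_s\varphi$. This is allowed by density, since $\beta$ has compact support. Use $\beta|\Gamma|\le S-\delta+\beta^2\delta$ and $U(s)-R_sU_0\to0$ in $L^2_\omega$. Then
$$
\int U(s)\cdot\varphi-\epsilon\mathcal N\le C(M+1)\|W\|_\omega+\epsilon\|W\|_\omega^2+1+K\int\omega^2\beta^2 .
$$
Hence $\limsup_{s\to0}\mathcal E(s,U(s))\le C\alpha$.

Let $y(t)=1+\operatorname{ess\,sup}_{s<t}\|W(s)\|_\omega^2$, which is finite by (4.9). From (4.9), (4.10) and (4.18), after absorbing the term with $g$,
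$$
y(t)+\int_0^t(J^2+\epsilon D)\le C\alpha+C\int_0^t(K^2+s^{-2/3})\,y^3\,ds.
$$
The right side is continuous in $t$, so it stays below $2C\alpha$ on $(0,T)$. Now (4.5) follows from (4.11), (4.12) and $h^2\ge K\omega^2$. ∎

## 5 DSS solutions with data in $L^2_{\rm loc}+BMO^{-1}$

*Proof of Theorem 1.2.* Choose $\nu_0$ so that Lemma 3.3 gives $\epsilon\le\epsilon_*$. Proposition 4.3 with $K=1$ and $\beta=1$ proves (1.7)–(1.8) for local energy solutions on a short interval. Rescaling by a power of $\lambda$ gives them on any $(0,T)$.

**Approximation.** Restrict $\mathbb H$ and $g$ to the set where $|x|/\sqrt t$, $t|\mathbb H|$ and $t^{3/2}|g|$ are at most $k$, and mollify in $x$ at scale $\sqrt t/k$. The resulting $\mathbb H^k,g^k$ keep their scaling symmetries. They converge in $L^2(0,T;L^2_\omega)$ and $L^1(0,T;L^2_\omega)$ respectively.

Let $U^k$ be given by Theorem A with datum $U_0^k$, $f_1=0$ and $f_2=\mathbb P(\operatorname{div}\mathbb H^k+g^k)$. By Lemma 3.3 and Proposition 4.3, $U^k=Z^k+a^k$ obeys (1.7)–(1.8) uniformly in $k$.

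**Positive times.** On compact subintervals of $(0,\infty)$, the $U^k$ are bounded in $L^\infty L^2_{\omega^{7/4}}\cap L^2H^1_{\rm loc}$. For bounded $x$, the kernel in (1.3) is $O(|y|^{-4})$ at infinity, so the region $|y|>R$ contributes $O(R^{-1/2})$ uniformly. The rest is controlled by the Calderón–Zygmund inequality.

Thus $\partial_tU^k$ is bounded in $L^1H^{-2}_{\rm loc}$. By the Aubin–Lions–Simon lemma and interpolation, a subsequence converges in $L^3_{\rm loc}(\mathbb Q)$ to a DSS field $U$. The same splitting shows that $p^k$ converges in $L^{3/2}_{\rm loc}(\mathbb Q)$ to the pressure (1.3) of $U$. So $U$ solves (1.1), and weak limits of $Z^k,a^k$ give (1.7)–(1.8).

By Lemma 4.1, both $\theta^k$ and $\theta$ satisfy the equality (1.5), and the right sides converge. Hence $\nabla\theta^k\to\nabla\theta$ strongly in $L^2_{\rm loc}(\mathbb Q)$. By (4.2), the buoyancy converges strongly in $L^2H^{-1}_\omega$, locally in time. So (1.4), which holds for $U^k$ by Theorem 1.4, passes to the limit.

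**The initial datum.** Given $\sigma>0$, apply Proposition 4.3 with the pair $M_\sigma,\beta$ of Lemma 3.3. Then $\alpha\le C_\sigma+K\sigma$. For $\tau$ small in terms of $\sigma$ and $K$, (4.5) gives
$$
\int_0^\tau\!\!\int\omega^2|U^k|^2\le C(C_\sigma+K\sigma)(\tau+K^{-1}).
$$
Choose first $\sigma$, then $K$, then $\tau$. This shows that the left side tends to $0$ with $\tau$, uniformly in $k$.

For $\varphi\in\mathcal S$ we have $|\nabla\mathbb P\varphi|\le C\omega^2$. So (4.2), (4.3) and (1.7) give
$$
|\langle U^k(t)-U_0^k,\varphi\rangle|\le C_\varphi\int_0^t\Big(\int\omega^2|U^k|^2+s^{-1/2}+\|Z^k\|_{1,\omega}+\|\mathbb H^k\|_\omega+\|g^k\|_\omega\Big)ds.
$$
This tends to $0$ with $t$, uniformly in $k$. Hence $U(t)\to U_0$ in $\mathcal S'$.

**Self-similar solutions.** If $U_0,\mathbb H,g$ are self-similar, so are their approximations. Theorem A then provides self-similar $U^k$, and the limit is self-similar. ∎

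## 6 DSS solutions with arbitrary data

Let $f=0$, and put $z=|x|/\sqrt t$. Let $\mathcal X$ be the space of DSS fields with $\|Z\|_{\mathcal X}=\sup\sqrt t\,z^{1/4}|Z|<\infty$. Components absent from the system are always zero.

Write $\mathsf q_k(Y)=B_k(Y)Y$, and let $\mathsf q(Y,Y')$ be the associated symmetric bilinear form. Define
$$
\mathcal D\mathbb F=-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}\mathbb F\,ds,\qquad\mathcal GZ=\int_0^te^{(t-s)\Delta}\mathbb P(Z^\theta\nabla G,0,0)\,ds,\qquad\mathcal L_YZ=2\mathcal D\mathsf q(Y,Z).
$$
The kernels of $e^{\tau\Delta}\mathbb P\operatorname{div}$ and $e^{\tau\Delta}\mathbb P$ are $O((|x|+\sqrt\tau)^{-4})$ and $O((|x|+\sqrt\tau)^{-3})$. For $0<\alpha<3$, their convolutions with $|x|^{-\alpha}$ are at most $C(|x|+\sqrt\tau)^{-\alpha}$ times $\tau^{-1/2}$ and $\log(2+|x|/\sqrt\tau)$ respectively. Integrating in time gives
$$
\begin{aligned}
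t|\mathbb F|\le z^{-\alpha},\ 0<\alpha<1&\ \Longrightarrow\ \sqrt t\,|\mathcal D\mathbb F|\le C(1+z)^{-\alpha},\\
\sqrt t\,|Z|\le z^{-\alpha},\ |\alpha|\le\tfrac14&\ \Longrightarrow\ \sqrt t\,|\mathcal GZ|\le Cz^{-1/4}(1+z)^{-1}.
\end{aligned}\tag{6.1}
$$

Call $U\in\mathcal X$ *nondegenerate* if both of the following hold:

- $U=e^{t\Delta}U_0+\mathcal D\mathsf q(U)+\mathcal GU$, where $U_0$ is DSS, divergence free and smooth off the origin.
- $I-\mathcal G-\mathcal L_U$ is invertible on $\mathcal X$.

By (6.1), such a $U$ satisfies $\sqrt t|U|\le Cz^{-1/2}$. The zero solution is nondegenerate because $\mathcal G^2=0$.

### 6.1 Adding an initial layer

Let $e$ be a unit vector. Let $\zeta=(\zeta^v,\zeta^b,\zeta^\theta)\in C_c^\infty(\mathbb R^3\setminus\{0\})$ have vector components orthogonal to $e$, and assume that the $\lambda$-dilates of its support are disjoint. Put $\Pi_k=e_k\zeta-\zeta_ke$ in each vector component, and $\Pi_k=e_k\zeta^\theta$ in the scalar one. Define
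$$
y_N=-N^{-2}e^{-N^2t}\Delta\partial_k\big(\Pi_k\sin(Ne\cdot x)\big)=e^{-N^2t}\big(N\zeta\cos(Ne\cdot x)+O(1)\big),
$$
$$
\bar Y(x,\tau)=\tfrac14\,\mathbb P\operatorname{div}\sum_{l\in\mathbb Z}e^{-2\lambda^{2l}\tau}\,\mathsf q(\zeta)(\lambda^lx),\qquad Y_N=\bar Y(x,N^2t)+\sum_{l\in\mathbb Z}\lambda^ly_N(\lambda^lx,\lambda^{2l}t).
$$
The field $Y_N$ is DSS and divergence free, and $Y_N(0)$ is smooth off the origin.

For a large integer $q$, let $\|w\|_*$ be the supremum of $\langle w,\varphi\rangle$ over $\varphi\in\mathcal S$ with $\sum_{j\le q}|\nabla^j\varphi|\le(1+|x|)^{-q}$. Then $\|\bar Y(\tau)\|_*\le C\|\zeta\|_\infty^2$, and $\|\bar Y(\tau)\|_*\to0$ as $\tau\to\infty$.

**Lemma 6.1.** *Let $U$ be nondegenerate. For large $N$ there is a nondegenerate $U'=U+Y_N+Z_N$ with datum $U_0+Y_N(0)$. As $N\to\infty$, we have $\|Z_N\|_{\mathcal X}\to0$ and*
$$
\sqrt t\,|U'-U|\le o(1)(z^{-1/4}+z^{1/8}),\qquad\sup_{0\le t\le1}\|U'(t)-U(t)-\bar Y(N^2t)\|_*\to0.\tag{6.2}
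$$

*Proof.* Constants may depend on $\lambda,\zeta,U$. Summing over $l$ gives $\sqrt t\,|\bar Y(x,N^2t)|\le C/(z+N)$. With $\varrho=N/z$, the oscillating part of $\sqrt t\,Y_N$ is $O(\varrho e^{-c\varrho^2})$. Hence
$$
\sqrt t\,|Y_N|\le\frac{C\varrho}{(1+\varrho)^2}+\frac CN\le C\Big(\frac zN\Big)^{1/8}+\frac CN.\tag{6.3}
$$

*The residual.* Since $e_k\mathsf q_k(\zeta)=0$, we have, with $\mathsf q=\mathsf q(\zeta)$,
$$
\cos(2Ne\cdot x)\,\mathsf q_k=\partial_l\Big[\frac{\sin(2Ne\cdot x)}{2N}(e_l\mathsf q_k-e_k\mathsf q_l)\Big]+O(N^{-1}).
$$
The first term on the right has zero divergence. So, up to divergences of $O(Ne^{-N^2t})$ terms supported in $\operatorname{supp}\zeta$,
$$
(\partial_t-\Delta)y_N=0,\qquad\operatorname{div}\mathsf q(y_N)=\tfrac12N^2e^{-2N^2t}\operatorname{div}\mathsf q(\zeta).
$$
After projection and summation over $l$, the last term cancels $\partial_t[\bar Y(N^2t)]$. Including $\Delta\bar Y$ and the products involving $\bar Y$, we get
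$$
(\partial_t-\Delta)Y_N+\mathbb P\operatorname{div}\mathsf q(Y_N)=\mathbb P\operatorname{div}\mathbb F_N,\qquad t|\mathbb F_N|\le\frac{CN}{(z+N)^2}\le C(Nz)^{-1/2}.
$$
We must therefore solve
$$
(I-\mathcal G-\mathcal L_U-\mathcal L_{Y_N})Z=\mathcal D\mathsf q(Z)+\big[\mathcal D\mathbb F_N+\mathcal L_UY_N+\mathcal GY_N\big].\tag{6.4}
$$
By (6.1) and (6.3), the bracket is $O(N^{-1/8})$ in $\mathcal X$.

*Inverting $I-\mathcal L_{Y_N}$.* For $\Lambda\ge2$ let $w=\exp(\Lambda\varrho/(1+\varrho))$. Then $1\le w\le e^\Lambda$ and $2t\,\partial_tw=\Lambda\varrho(1+\varrho)^{-2}w$. Suppose $\|Z/w\|_{\mathcal X}\le1$, and insert (6.3) in the integral defining $\mathcal L_{Y_N}Z(x,t)$. The term $C/N$ contributes $O_\Lambda(1/N)$ in $\mathcal X$.

For $|y-x|\le|x|/\Lambda$, the weights at $(y,s)$ and $(x,s)$ are comparable, uniformly in $\Lambda$. This region contributes at most
$$
C|x|^{-1/4}\int_0^t(t-s)^{-1/2}s^{-7/8}\min\Big(w,\frac{s\,\partial_sw}\Lambda\Big)(x,s)\,ds\le C\Lambda^{-1/2}t^{-3/8}|x|^{-1/4}w(x,t),
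$$
as one sees by splitting at $s=(1-1/\Lambda)t$.

For the other $y$, the kernel is at most $C_\Lambda(|x|+|y|+\sqrt{t-s})^{-4}$. This region contributes at most
$$
C_\Lambda N^{-1/8}\int_0^ts^{-15/16}(|x|+\sqrt{t-s})^{-9/8}ds\le C_\Lambda N^{-1/8}t^{-3/8}|x|^{-1/4}.
$$
Take $\Lambda$ large and then $N$ large. Then $\mathcal L_{Y_N}$ has norm at most $1/2$ for the equivalent norm $\|\cdot/w\|_{\mathcal X}$. So $(I-\mathcal L_{Y_N})^{-1}$ is bounded uniformly in $N$.

*Conclusion.* By (6.1) and (6.3),
$$
\sqrt t\,|\mathcal L_{Y_N}Z|\le CN^{-1/8}(1+z)^{-1/8}\|Z\|_{\mathcal X}.
$$
Hence $\|(\mathcal G+\mathcal L_U)\mathcal L_{Y_N}\|=O(N^{-1/8})$. The operator in (6.4) differs from $(I-\mathcal G-\mathcal L_U)(I-\mathcal L_{Y_N})$ by this product, so it has a uniformly bounded inverse. The contraction principle gives $\|Z_N\|_{\mathcal X}=O(N^{-1/8})$, and $U'$ is nondegenerate.

The first part of (6.2) follows from (6.3). For the second, each summand $\lambda^ly_N(\lambda^lx,\lambda^{2l}t)$ tends to $0$ in $\|\cdot\|_*$, uniformly in $t$. It is the divergence of a bounded field supported in $\lambda^{-l}\operatorname{supp}\zeta$, so dominated convergence applies to the sum. For $Z_N$, test its equation and use $Z_N(0)=0$. By the bounds above, $Z_N$ and all fluxes tend to $0$ in $L^1(\omega^2dx\,dt)$ on $t<1$, and the buoyancy tends to $0$ in $L^1(\omega^{3/2}dx\,dt)$. ∎

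**Lemma 6.2.** *Every divergence-free DSS field $(v,b,\theta)$ that is smooth off the origin is a finite sum of fields $\bar Y(0)$.*

*Proof.* The field equals $\operatorname{div}\Sigma$ for the $(\lambda,0)$-DSS tensor
$$
\Sigma^v=x\otimes v'+v'\otimes x,\qquad\Sigma^{b_n}=x\otimes b_n'-b_n'\otimes x,\qquad\Sigma^\theta=x\theta',
$$
where $v'=\int_0^1s^3v(sx)\,ds$, $b_n'=\int_0^1s\,b_n(sx)\,ds$ and $\theta'=\int_0^1s^2\theta(sx)\,ds$.

Choose $\chi_1,\chi_2\in C_c^\infty(\mathbb R^3\setminus\{0\})$, each with disjoint dilates, such that $\sum_l(\chi_1^2+\chi_2^2)(\lambda^lx)=1$. Let $\mathbf e_k$ be the coordinate vectors. Taking $\zeta^v=2\chi_j\mathbf e_k$ together with $\zeta^{b_n}=2\chi_j\Sigma^{b_n}_{ki}\mathbf e_i$, $k<i$, produces $\Sigma^{b_n}$. Taking it with $\zeta^\theta=2\chi_j\Sigma_k^\theta$ produces $\Sigma^\theta$.

What remains is a symmetric tensor $\Sigma'$ in the $v$-component. Fix six unit vectors $k_i$ such that the $k_i\otimes k_i$ form a basis in which the identity has positive coordinates. For $\mu>C\|\Sigma'\|_\infty$ this gives Nash's decomposition
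$$
\Sigma'+\mu\,{\rm Id}=\sum_{i=1}^6\alpha_i^2\,k_i\otimes k_i,\qquad\alpha_i\sim\sqrt\mu.\tag{6.5}
$$
The twelve choices $\zeta=(2\chi_j\alpha_ik_i,0,0)$ produce $\mathbb P\operatorname{div}\Sigma'$. ∎

### 6.2 Proof of Theorem 1.5

(i) Let $U_0^k$ be as in Lemma 2.2, and fix $q$ so large that $\|U_0^k-U_0\|_*\to0$. Starting from $0$, we add layers in stages.

At stage $k$, write the difference between $U_0^k$ and the current datum as in Lemma 6.2. Replace each $\zeta$ by $\zeta/\sqrt n$, repeat the list $n$ times, and apply Lemma 6.1 to each entry in turn. If $n$ and then the frequencies are large, the following hold in $\|\cdot\|_*$:

- All intermediate data lie within $1/k$ of the segment from the current datum to $U_0^k$.
- The last datum lies within $1/k$ of $U_0^k$.

We thus get nondegenerate solutions $U^{(j)}$, with amplitudes $\zeta_j$, such that $\|U^{(j)}(0)-U_0\|_*\to0$ and $\|\zeta_j\|_\infty\to0$.

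Once $U^{(j)}$ is built, choose $t_j<t_{j-1}/2$, $t_j\le1$, such that $\|U^{(j)}(t)-U^{(j)}(0)\|_*\le2^{-j}$ for $t\le t_j$. Then take the next frequency $N$ so large that both errors in (6.2) are at most $2^{-j}$, and $\|\bar Y(N^2t)\|_*\le2^{-j}$ for $t\ge t_j$.

The $U^{(j)}$ converge to a DSS field $U$, with the common bound $\sqrt t\,|U^{(j)}|\le C(z^{-1/4}+z^{1/8})$. For $t_{j+1}\le t\le t_j$,
$$
\|U(t)-U^{(j)}(0)\|_*\le C2^{-j}+C\|\zeta_{j+1}\|_\infty^2.
$$
So $U(t)\to U_0$.

The common bound lets us pass to the limit in (1.1) and (1.3). It also gives $U\in L^\infty L^4$ and $\theta\nabla G\in L^\infty L^{6/5}$, locally in $\mathbb Q$. Hence $(\partial_t-\Delta)U\in L^2H^{-1}$ locally. So $U$ is locally in the energy class, and testing the equations gives (1.4) and (1.5) as equalities.

(ii) Let $b=0$ and $\theta=0$. Starting from $0$, add the twelve layers of (6.5) with $\Sigma'=0$ and $\mu$ large. By the form of $y_N$, the first layer already gives $\iint_E|v|^2>c(\lambda)\mu$ on some compact $E\subset(B_1\setminus\{0\})\times(0,1)$. By (6.2), finitely many further layers of high enough frequency preserve this inequality.

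Each $y_N(0)$ has the form $\Delta w=\operatorname{div}(\nabla w+\nabla w^\top)$, with $\operatorname{div}w=0$ and $|\nabla w|\le C|\zeta|+O(1/N)$. So after the twelve layers the datum is $\operatorname{div}\Sigma$, where $\Sigma$ is symmetric, $(\lambda,0)$-DSS and smooth off the origin, and $\|\Sigma\|_\infty\le C\sqrt\mu$ with $C$ absolute.

Add twelve more layers with $\Sigma'=-\Sigma$ and $\mu$ replaced by $C_1\sqrt\mu$, for an absolute $C_1$. Their mean parts cancel the previous datum, leaving a datum of the same form with the new $\mu$. After finitely many repetitions $\mu\le2C_1^2$, so $\|v_0\|_{BMO^{-1}}\le C_*$.

Finally, two applications of (6.1) give $\sqrt t\,|v|\le C(1+z)^{-7/8}$. Thus $v\otimes v\in L^2(\mathbb R^3\times(0,T))$. It follows that $v-e^{t\Delta}v_0\in C([0,T];L^2)\cap L^2H^1$ and that the local energy equality holds with endpoints. So $v$ is a local energy solution. The initial value of $\mu$ was arbitrary, which proves (ii). ∎
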